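\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\la}{\lambda}
\newcommand{\lc}{\lambda_{cr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\eb}{\bar\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tw}{\widetilde w}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Parity in the multi-state hard core model]{Parity and the phase transition of the multi-state hard core model on a regular tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

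\begin{abstract}
The multi-state hard core model assigns states from $\{0,\dots,C\}$ to the vertices of a graph, with weight $\la^i$ for state $i$, so that adjacent states sum to at most $C$. On the $b$-ary tree it is conjectured to have a single critical activity $\lc$, at which the transition is second-order for odd $C$ and first-order for even $C$. We prove this for every $b\ge2$ and all sufficiently large $C$, and also for all $C\le c\log b$, where $c>0$ is an absolute constant.

In both regimes we locate $\lc$. For fixed $b$ and large $C$ we find $\log\lc\sim2\pi/\sqrt{(b-1)C}$. Here the transition is caused by an exponentially small splitting of separatrices, whose size and sign we determine. For large $b$ our result corrects a constant in earlier work of Galvin, Martinelli, Ramanan and Tetali.
\end{abstract}

\maketitle

\noindent{\bf Keywords}. Gibbs measures, hard core model, phase transition, loss networks, splitting of separatrices

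\medskip
\noindent{\bf AMS Classification}. Primary: 82B20, 82B26, 60K35; secondary: 37J40, 90B15.

\section{Introduction}

\subsection{The Multi-State Hard Core Model}

Fix a capacity $C\ge1$ and an activity $\la>0$. A configuration on a graph is a map $\sigma$ from its vertices to $\{0,\dots,C\}$ such that $\sigma_u+\sigma_v\le C$ on every edge $uv$. On a finite graph, $\sigma$ is given probability proportional to $\la^{\sum_v\sigma_v}$. For $C=1$ this is the usual hard core model. General capacities were studied on $\Z^d$ by Mazel and Suhov \cite{MS}, and on trees, as a model of multicasting in a loss network, by Ramanan, Sengupta, Ziedins and Mitra \cite{RSZM}. Throughout this paper the graph is the infinite rooted tree in which each vertex has $b\ge2$ children.

\subsection{Gibbs Measures and Phase Transitions}

Empty boundary conditions at even and at odd depths produce two extremal Gibbs measures. Let $\delta_\la$ be the total variation distance between their marginals at the root. The Gibbs measure is unique if $\delta_\la=0$, and otherwise there is \emph{phase coexistence}. A \emph{phase transition} occurs at $\lc$ if there is uniqueness for all $\la<\lc$ and coexistence for all $\la>\lc$. It is \emph{second-order} if $\delta_\la$ is continuous at $\lc$, and \emph{first-order} if not. We shall see that $\delta_\la$ is continuous at every point of uniqueness. The order is therefore decided by what happens at $\lc$ itself.

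\begin{definition}
The pair $(b,C)$ obeys the \emph{parity law} if there is $\lc\in(0,\infty)$ such that the set of activities with phase coexistence is $(\lc,\infty)$ when $C$ is odd, and $[\lc,\infty)$ when $C$ is even. The transition is then second-order for odd $C$ and first-order for even $C$.
\end{definition}

The law is classical for $C=1$, where $\lc=b^b/(b-1)^{b+1}$ \cite{Kelly}. The computations in \cite{RSZM} suggest that it always holds. Even the existence of $\lc$ needs proof, since coexistence is not monotone in the activity for some closely related models \cite{BHW,LRZ}.

The closest earlier work is that of Galvin, Martinelli, Ramanan and Tetali \cite{GMRT}. For fixed $C$ and large $b$ they confined the onset of coexistence to a short window. They also showed that $\delta_\la$ jumps when $C=2$, and when $C$ is even and $b$ is large. They left open the existence of $\lc$ and the order of the transition for odd $C\ge3$. Later, Gamarnik and Ramanan \cite{GR} used a Hamiltonian differential equation to prove that the analogous model with states in $[0,1]$ has a unique Gibbs measure at every activity. Recently Davies, Sandhu and Tan \cite{DST} found a first-order transition for $C=1$ on biregular trees. We know of no earlier result locating the transition for fixed $b$ and large $C$.

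\subsection{Main Results and Outline}

Our first theorem holds on every tree.

\begin{theorem}\label{thmC}
For every $b\ge2$ there is $C_0(b)$ such that $(b,C)$ obeys the parity law for all $C\ge C_0(b)$. Moreover, let $\Theta_b>0$ be the constant in \eqref{Theta} and put
\begin{equation}\label{defR}
R(h)=16\pi^3\,\Theta_b\,h^{-2b/(b-1)}\exp\Big(\frac{Ch}2-\frac{2\pi^2}{(b-1)h}\Big).
\end{equation}
Then $R(\log\lc)$ tends to $1$ as $C\to\infty$ through odd values, and to
$R_*=\big(\max_{x>0}(-\sin x/x)\big)^{-1}\approx4.603$ through even values. In particular,
\[
\log\lc=\frac{2\pi}{\sqrt{(b-1)C}}-\frac b{b-1}\,\frac{\log C}C+O(1/C).
\]
\end{theorem}

Thus parity first affects $\log\lc$ at order $1/C$, where it adds $(\log R_*)/C$ for even $C$. This exceeds the drift between consecutive capacities, so $\lc$ is not monotone in $C$.

\begin{theorem}\label{thmb}
There is an absolute constant $c>0$ such that $(b,C)$ obeys the parity law whenever $C\le c\log b$. As $(\log b)/C\to\infty$,
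\[
\lc^{(C+1)/2}\sim\frac eb\quad(C\text{ odd}),\qquad\qquad
\lc^{(C+2)/2}\sim\frac2{C+2}\,\frac{\log b}b\quad(C\text{ even}).
\]
\end{theorem}

For even $C$, \cite[Theorem 4.5]{GMRT} has $1/(C+2)$ in place of $2/(C+2)$. The proof there takes $b\la^{C/2}$ to be $b^{1/(C+2)+o(1)}$, whereas it is $b^{2/(C+2)+o(1)}$.

Together, the theorems leave at most finitely many exceptions to the parity law for each fixed $b$, and for each fixed $C$. We do not prove the law in the remaining range $c\log b<C<C_0(b)$, and our $C_0(b)$ is not explicit. For all pairs we do show that there is uniqueness for $\la\le(10b)^{-2/C}$ and coexistence for $\la\ge1+240/b$.

Section~\ref{s2} sets up the recursion and proves these two bounds. Section~\ref{s3} proves Theorem~\ref{thmb} by an exact reduction to one or two variables. Section~\ref{s4} proves Theorem~\ref{thmC}. There, solutions of the recursion are close to translates of a separatrix of the differential equation. The ends of $\{0,\dots,C\}$ push the separatrix towards the midpoint, while the lattice exerts an exponentially small periodic force whose sign at the midpoint is $(-1)^C$. The transition occurs when the two forces are comparable.

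The study of exponentially small splitting for maps goes back to Lazutkin; see \cite{GL}. The idea of deducing that a splitting constant is nonzero from the positivity of a Borel transform appears in \cite{Suris,GS}. Jenkinson and Weinstein \cite{JW} used Fourier analysis on a bounded frequency band to bound such lattice forces from above. Our argument draws on both ideas, but uses none of these results.

\section{Gibbs Measures and Recursions}\label{s2}

\subsection{Recursions}

If the root of each subtree has distribution function $F$, then the state $i$ at the parent has probability proportional to $\la^iF(C-i)^b$. We describe a law $P$ by the ratios $x_i=P(i)/P(\{0,\dots,i-1\})$, $1\le i\le C$, and write $p(x)=x/(1+x)$. The recursion becomes the map $x'=\Phi(x)$ given by
\[
x'_i=\la\,p(x'_{i-1})\,(1+x_{C+1-i})^{-b},\qquad p(x'_0):=1 .
\]
It reverses the coordinatewise order on $[0,\infty)^C$. Hence $\Phi^{2n}(0)\uparrow x^-$ and $\Phi^{2n+1}(0)\downarrow x^+$, and all fixed points of $\Phi^2$ lie between $x^-$ and $x^+$. These two vectors describe the root marginals of the extremal measures. The Gibbs measure is unique if and only if they are equal \cite[Lemma 2.2 and Proposition 2.3]{GMRT}. If $\Phi^2$ has a single fixed point at $\la_0$, then by compactness both $x^\pm$ converge to it as $\la\to\la_0$. This is the continuity of $\delta_\la$ mentioned above.

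Reversing the indices of one vector, we may identify the fixed points of $\Phi^2$ with the positive solutions of
\begin{equation}\label{cyc}
x_i=\frac{\la\,p(x_{i-1})}{(1+y_i)^b},\qquad y_i=\frac{\la\,p(y_{i+1})}{(1+x_i)^b},\qquad 1\le i\le C,
\end{equation}
where $p(x_0)=p(y_{C+1})=1$. We call these solutions \emph{cycles}. A cycle is \emph{symmetric} if $y_i=x_{C+1-i}$ for all $i$, and the \emph{extremal} cycle is the one with $x=x^+$. Coexistence is equivalent to each of the following: there are two cycles; some cycle is not symmetric; the extremal cycle is not symmetric.

The first equations in \eqref{cyc} solve to
\begin{equation}\label{xi}
x_i=\frac{\la^i\prod_{j\le i}(1+y_j)^{-b}}{\sum_{l=0}^{i-1}\la^l\prod_{j\le l}(1+y_j)^{-b}} .
\end{equation}
In particular $x_i\le a_i:=\la^i/(1+\dots+\la^{i-1})$. The numbers $a_i$ decrease with $i$, increase with $\la$, lie in $[\la-1,\la]$, and satisfy $a_{i+1}=\la p(a_i)$.

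\subsection{Two criteria}

\begin{lemma}\label{uniq}
If $b\la^{C/2}\le1/10$, the Gibbs measure is unique.
\end{lemma}

\begin{proof}
Let $F^\pm$ be the two extremal distribution functions, and let $D=\max_j\la^{-j/2}|F^+(j)-F^-(j)|$. With $N_j^\pm=\sum_{i>j}\la^iF^\mp(C-i)^b$ we have $1-F^\pm(j)=N_j^\pm/N_{-1}^\pm$. Successive probabilities have ratio at most $\la$, so $1-F^\pm(j)\le\la^{j+1}$. The terms $i\le C/2$ therefore give $N^\pm_{-1}\ge1/(2(1-\la))$. Also
\[
|N_j^+-N_j^-|\le bD\sum_{i>j}\la^{(C+i)/2}\le\frac{2bD\la^{C/2}\la^{(j+1)/2}}{1-\la}.
\]
It follows that $D\le8b\la^{C/2}D$, so $D=0$.
\end{proof}

\begin{lemma}\label{coex}
Let $k=\lfloor C/2\rfloor+1$ and $Z=ba_k$. Let $r=1$ for odd $C$ and $r=1+1/\la$ for even $C$. Suppose that, for some $0<\eta\le1$,
\[
Z\ge6\qquad\text{and}\qquad(1+e^{-\eta}Z/b)^b\ge4rZ/\eta .
\]
Then there is coexistence at $\la$ and at every larger activity.
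\end{lemma}

\begin{proof}
The ratio $(1+e^{-\eta}Z/b)^b/Z$ increases for $Z\ge6$, so the hypothesis persists as $\la$ grows. Put $\zeta=e^{-\eta}a_k$. Since $\la\le2Z$ and $ba_{C+1-k}\le rZ$, we have $(1+\zeta)^b\ge2\max\{\la,\,ba_{C+1-k}/\eta\}$.

Suppose that $by_i\le\eta2^{i-k-1}$ for all $i\le k$. Then \eqref{xi} gives $x_i\ge\zeta$ for $i\le k$. The vector $y'$ computed from $x$ by \eqref{cyc} satisfies $by'_k\le ba_{C+1-k}(1+\zeta)^{-b}\le\eta/2$, and $y'_i\le y'_{i+1}/2$ for $i<k$. So $y'$ obeys the same bounds as $y$. Iterating from $y=0$, we find that the extremal cycle has $y_k\le\eta/(2b)<\zeta\le x_{C+1-k}$. It is therefore not symmetric.
\end{proof}

Take $\eta=1$ and use $(1+Z/(eb))^b>Z^2/(4e^2)$. We see that $Z\ge240$ suffices if $C$ is odd or $\la\ge1$. In particular there is always coexistence for $\la\ge1+240/b$.

\section{The Large $b$ Asymptotic Regime}\label{s3}

In this section $o(1)$ refers to the limit $(\log b)/C\to\infty$. Put $m=\lceil C/2\rceil$, $k=C+1-m$ and $g=b\la^k$. Define $\la_1$ by $b\la_1^k=g_1$, where
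\[
g_1=300\quad(C\text{ odd}),\qquad g_1=(1+\eta)L,\ \ L=\log(1/\la_1)\quad(C\text{ even}),
\]
and $\eta\in(0,1/10]$ is fixed. Then $\la_1g_1\to0$ and $g_1^2/b\to0$. In the even case $L\sim(\log b)/k$. At $\la_1$ we have $Z\sim g_1$, so Lemma~\ref{coex} (with $\eta/4$ for $\eta$ in the even case) gives coexistence for all $\la\ge\la_1$.

From now on $\la\le\la_1$. Every cycle then has $by_m\le g$ and $bx_k\le g$. We begin by eliminating the variables away from the middle.

\begin{lemma}\label{elim}
Given $0\le y_m\le g_1/b$, the equations \eqref{cyc} for $x_1,\dots,x_m$ and $y_1,\dots,y_{m-1}$ have a unique nonnegative solution. It has $x_m=f(y_m)$, where
\[
f(y)=\la^m(1+y)^{-b}E(by,g)\le\la^m .
\]
The function $E(Y,g)$ is holomorphic for $|Y|<4g_1$, $0<|g|<2g_1$, $|\arg g|<1$, and equals $1+o(1)$ uniformly there.
\end{lemma}

\begin{proof}
Take complex $(by_m,g)$ in this domain, so that $|\la|\le2\la_1$. Let $(y_1,\dots,y_{m-1})$ range over the polydisc $|by_i|<4g_1(8\la_1)^{m-i}$, which contains every nonnegative solution. Since $\sum_{i<m}|by_i|=o(1)$, formula \eqref{xi} gives $x_i=\la^i(1+o(1))$ for $i<m$. Thus $\re x_i>0$, and
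\[
|\la p(y_{i+1})(1+x_i)^{-b}|\le3\la_1|y_{i+1}| .
\]
The equations therefore define a holomorphic map of the polydisc into the polydisc with half the radii. By the Schwarz lemma it has a unique fixed point, which depends holomorphically on the parameters. The fixed point is nonnegative for nonnegative data. Now apply \eqref{xi} with $i=m$.
\end{proof}

By symmetry, $y_k=f(x_k)$. Cauchy's estimates give, for real arguments,
\begin{equation}\label{df}
\partial_y\log f=-b(1+o(1)),\qquad\la\,\partial_\la\log f=m(1+o(1)).
\end{equation}

\subsection{The case of $C$ odd}

\begin{proof}[Proof of Theorem \ref{thmb} for odd $C$]
Here $k=m$. Cycles correspond to the pairs $(X,Y)=(bx_m,by_m)$ with $X=J(Y)$ and $Y=J(X)$, where $J(Y)=bf(Y/b)$. The symmetric ones have $X=Y$. The map $J$ sends $[0,300]$ into itself, and $\log(J/g)\to-Y$ with all derivatives. So $J$ is decreasing, and its Schwarzian derivative is $-\frac12+o(1)<0$. Let $Y_0$ be its fixed point.

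We claim that a non-symmetric pair exists if and only if $|J'(Y_0)|>1$. If this inequality holds, then $J\circ J$ has a fixed point in $(0,Y_0)$, since $J(J(0))>0$. Conversely, a non-symmetric pair forces $(J\circ J)'=1$ at a point on each side of $Y_0$. The map $J\circ J$ has negative Schwarzian, so its derivative has no interior local minimum (this is Singer's argument \cite{Singer}). Hence $J'(Y_0)^2>1$.

For $g\le1$ we have $|J'(Y_0)|<1$. On $1\le g\le300$, the function $g\mapsto|J'(Y_0)|$ converges in $C^1$ to the inverse of $w\mapsto we^w$. So it exceeds $1$ exactly when $g>g_{cr}$, where $g_{cr}=e+o(1)$.
\end{proof}

\subsection{The case of $C$ even}

\begin{proof}[Proof of Theorem \ref{thmb} for even $C$]
Here $k=m+1$. Cycles correspond to the pairs $(x,y)=(x_{m+1},y_m)\in[0,g_1/b]^2$ with
\[
x=\Psi(x,y),\quad y=\Psi(y,x),\qquad\text{where }\ \Psi(x,y)=\la\,p(f(y))\,(1+f(x))^{-b}.
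\]
The symmetric ones have $x=y$. Suppose that $x>y$, and put $X=bx$, $Y=by$, $A=bf(x)$, $B=bf(y)$. Then $A<B$, and so $Y\le\la B(1+B/b)^{-b}\le\la$. Consequently
\begin{equation}\label{AB}
B\sim g/\la,\qquad A\sim Be^{-X},\qquad X\sim\la B(1+A/b)^{-b}.
\end{equation}

We first show that $X\ge1/2$. If not, then $B\le2A$, and so $XB=O(\la A^2(1+A/2)^{-2})=o(1)$. The equations show that $G(t)=t(1+f(t))^bp(f(t))$ takes the same value at $x$ and $y$. But on $[y,x]$, by \eqref{df},
\[
tG'(t)/G(t)\ge1-(1+o(1))X(B+1)>0,
\]
a contradiction.

Thus $g\ge X\ge1/2$, and \eqref{AB} gives $A\le3g_1$. It then gives $e^X\ge1/(7\la_1g_1)$, so
\begin{equation}\label{glow}
g\ge X\ge(1-o(1))L .
\end{equation}
Using \eqref{AB} once more, $(1+A/b)^b\le1+\eta+o(1)$. Hence $A\le1/5$, while $B\to\infty$. By \eqref{df},
\begin{align*}
\la\partial_\la\log\Psi(x,y)&=1+m(1+o(1))-mA(1+o(1))>0,\\
\la\partial_\la\log\Psi(y,x)&=1+m(1+o(1))-mB(1+o(1))<0 .
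\end{align*}
So at any slightly larger activity, $\Psi(x,y)>x$ and $\Psi(y,x)<y$. Now $\Psi\le g_1/b$, and $\Psi$ increases in its first argument and decreases in its second. The map $(u,v)\mapsto(\Psi(u,v),\Psi(v,u))$ therefore preserves $[x,g_1/b]\times[0,y]$. Its fixed point there is a non-symmetric cycle.

The set of $\la\le\la_1$ with coexistence thus contains a right neighbourhood of each of its points below $\la_1$. It is compact, by \eqref{glow} and the bound $X-Y\ge1/4$. Hence it is an interval $[\lc,\la_1]$, and $(1-o(1))L\le b\lc^k\le(1+\eta)L$. Since $\eta$ was arbitrary, $b\lc^k\sim(\log b)/k$.
\end{proof}

\section{The Large $C$ Asymptotic Regime}\label{s4}

Fix $b\ge2$ and put $\ga=1/(b-1)$, $h=\log\la$ and $q=e^{-h/(b+1)}$. The letter $K$ denotes constants that may change from line to line.

\subsection{A difference scheme}

Choose a mesh size $\ep>0$ and define $\al$ by $q=e^{-\al\ep}$. Let $F$ and $G$ be the two distribution functions of a cycle. There are unique $c_1,c_2>0$ such that $U_i=c_1q^iF(i)$ and $V_i=c_2q^{C-i}G(C-i)$ satisfy
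\begin{equation}\label{lat}
\frac{q^{-1/2}V_i-q^{1/2}V_{i+1}}\ep=U_i^b,\qquad\frac{q^{-1/2}U_i-q^{1/2}U_{i-1}}\ep=V_i^b
\end{equation}
for $0\le i\le C$, with $U_{-1}=V_{C+1}=0$. This is a bijection between cycles and positive solutions of \eqref{lat}. Symmetric cycles correspond to solutions fixed by the \emph{reflection} $U_i\leftrightarrow V_{C-i}$. Partial sums of a log-concave sequence are log-concave, so $\Phi$ preserves log-concavity of distribution functions. Hence $U$ and $V$ are log-concave for the extremal cycle.

The system \eqref{lat} is a difference scheme for
\begin{equation}\label{ode}
U'=V^b-\al U,\qquad V'=\al V-U^b ,
\end{equation}
which conserves $H=(U^{b+1}+V^{b+1})/(b+1)-\al UV$. This is a form of the Hamiltonian system of \cite{GR}. Note that
\begin{equation}\label{twist}
\Delta:=U'V-UV'=U^{b+1}+V^{b+1}-2\al UV>0\qquad\text{if }U,V\ge0\text{ and }H>0 .
\end{equation}

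\begin{lemma}\label{cpt}
Suppose that $\ep\to0$, $\al=O(1)$ and $\ep C\ge1$. Then the extremal solution is uniformly bounded, and for $0\le i\le C$,
\[
H(U_i,V_i)=\frac{V_0^{b+1}}{b+1}+O(\ep)=\frac{U_C^{b+1}}{b+1}+O(\ep).
\]
\end{lemma}

\begin{proof}
Let $n=\lfloor1/(3\ep)\rfloor$. The sequence $q^{-i}U_i$ increases and $q^iV_i$ decreases. For $n\le i\le C-n$, summing \eqref{lat} over $n$ steps therefore gives $V_i^b\le KU_i$ and $U_i^b\le KV_i$. So both are bounded. Monotonicity then bounds $U_i$ for $i<n$ and $V_i$ for $i>C-n$, and \eqref{lat} bounds the remaining values.

Let $\widetilde H$ be $H$ with $\al$ replaced by $(q^{-1/2}-q^{1/2})/\ep=\al+O(\ep^2)$. Write $dU=U_{i+1}-U_i$ and $dV=V_{i+1}-V_i$. Then \eqref{lat} reads
\[
q^{1/2}dU=\ep\,\partial_V\widetilde H(U_{i+1},V_{i+1}),\qquad q^{1/2}dV=-\ep\,\partial_U\widetilde H(U_i,V_i).
\]
So $\widetilde H$ changes in one step by $O(dU^2+dV^2)=O(\ep(|dU|+|dV|))$. Bounded log-concave sequences have bounded variation, so the total change is $O(\ep)$. Finally, $U_0$ and $V_C$ are $O(\ep)$.
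\end{proof}

\begin{proposition}\label{near}
If $C\to\infty$ and $hC$ stays bounded, then the Gibbs measure is eventually unique.
\end{proposition}

\begin{proof}
Take $\ep=1/C$. Along a subsequence, $\al$ converges and the extremal solution converges to a solution $u=(U,V)\ge0$ of \eqref{ode} on $[0,1]$. It has $U(0)=V(1)=0$ and, by Lemma~\ref{cpt}, $V(0)=U(1)=:z$. Also $z>0$, because $\max U_i\le K\max V_i^b$ and $\max V_i\le K\max U_i^b$.

Both the extremal solution and its reflection give zeros of the shooting map $V_0\mapsto V_{C+1}$, and these zeros tend to $z$. Near $z$ this map converges in $C^1$ to the shooting map $z\mapsto V(1)$ of \eqref{ode}. So it suffices to show that $\partial_zV(1)\ne0$.

By \eqref{twist} we can write $\partial_zu=\mathsf c\,u'+\mathsf d\,u$, with $\mathsf c(0)=0$ and $\mathsf d(0)>0$. The Wronskian $\mathsf d\Delta$ is constant, so $\mathsf d>0$. The linearized equation gives $\mathsf c'u'+\mathsf d'u=(b-1)\mathsf d\,(V^b,-U^b)$, whence
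\[
\mathsf c'\Delta=(b-1)\,\mathsf d\,(U^{b+1}+V^{b+1})>0 .
\]
Thus $\partial_zV(1)=-\mathsf c(1)z^b\neq0$.
\end{proof}

\subsection{Activities bounded away from $1$}

Let $0<q<1$ and $\ep=1$. The equations \eqref{lat} define a polynomial automorphism $T:(U_i,V_i)\mapsto(U_{i+1},V_{i+1})$ of $\CC^2$. The origin is a saddle with eigenvalues $q^{\pm1}$. The following lemma is a version of a theorem of Ushiki \cite{Ushiki}.

\begin{lemma}\label{iso}
The nonzero orbits of $T$ that tend to $0$ as $i\to\pm\infty$ are isolated from one another in $\ell^\infty(\Z)$.
\end{lemma}

\begin{proof}
The unstable and stable manifolds have Poincar\'e parametrizations. These are injective entire immersions $P^u,P^s:\CC\to\CC^2$, vanishing at $0$, with $TP^u(z)=P^u(z/q)$ and $TP^s(w)=P^s(qw)$. Let $O$ be the open set of $z\neq0$ near which $P^u=P^s\circ\vartheta$ for a holomorphic function $\vartheta$. This function is unique and does not vanish.

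Suppose that $P^u(z_n)=P^s(w_n)$, where $z_n\to z\ne0$, $z_n\neq z$ and $w_n$ is bounded. Then $z\in O$, since two analytic discs with a non-isolated intersection coincide locally. This has two consequences. First, if the lemma fails then $O\neq\emptyset$, because uniformly close orbits enter the local invariant manifolds at the same times. Second, $1/\vartheta$, extended by $0$ off $O$, is continuous on $\CC\setminus\{0\}$.

By Rad\'o's theorem, a continuous function that is holomorphic off its zero set is holomorphic. So $1/(z\vartheta(z))$ is holomorphic on $\CC\setminus\{0\}$. It is invariant under $z\mapsto z/q$, hence equal to a constant $c$. If $O\ne\emptyset$, then $c\ne0$ and $P^u(z)=P^s(1/(cz))\to0$ as $z\to\infty$. This contradicts Liouville's theorem.
\end{proof}

\begin{proposition}\label{far}
If $C\to\infty$ and $\la\to\la_0\in(1,\infty)$, then eventually there is coexistence.
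\end{proposition}

\begin{proof}
Let $r=1+1/b<2$. For nonnegative unit vectors $f,g\in\ell^r(\Z)$ put $I_q(f,g)=\sum_{j\le i}q^{i-j}f_ig_j$. Consider a local maximizer, either on $\Z$ or among pairs supported on $\{0,\dots,C\}$. Its Euler--Lagrange equations hold at every site, including any zeros, since $r>1$. They show that $f,g$ are positive and that $(U,V)=c\,(f^{1/b},g^{1/b})$ solves \eqref{lat}, where $c^{b-1}q^{1/2}I_q=1$.

Let $q_0$ correspond to $\la_0$, and let $I^*=\sup I_{q_0}$. We use the usual concentration-compactness argument. Suppose that a maximizing sequence converges pointwise to $(f,g)$, and put $a=\|f\|_r^r$, $a'=\|g\|_r^r$. Both the norms \cite{BL} and $I_{q_0}$ split asymptotically between the limit and the remainder. Hence
\[
1\le(aa')^{1/r}+((1-a)(1-a'))^{1/r}\le t^{2/r}+(1-t)^{2/r},\qquad t=(a+a')/2 .
\]
So $t\in\{0,1\}$, and the convergence is strong unless the limit is zero. Since $I_{q_0}\le K\|f\|_2\|g\|_2$, we can translate a maximizing sequence so that it has a nonzero limit point. A maximizer therefore exists, and by Lemma~\ref{iso} it is isolated.

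Take a small closed ball around it that contains no other maximizer and is disjoint from its translate by one site. By the compactness just proved, the supremum of $I_{q_0}$ on the boundary of the ball is less than $I^*$. Translate the ball by $\lfloor C/2\rfloor$ and by $\lfloor C/2\rfloor+1$. In each translate, maximize $I_q$ over pairs supported on $\{0,\dots,C\}$. Since $I_q\to I_{q_0}$ uniformly, both maxima are eventually interior. They give two different cycles.
\end{proof}

\subsection{Reduction to one variable}\label{ssred}

It remains to treat $h\downarrow0$ with $hC\to\infty$. From now on $\ep=(b-1)h$, so that $\al=1/(b^2-1)$. The part of $\{H=0\}$ in the open quadrant is the separatrix $u_*=(U_*,V_*)$, where
\[
V_*(\tau)=\ga^\ga e^{\al\tau}(1+e^\tau)^{-\ga},\qquad U_*(\tau)=V_*(-\tau).
\]
We shall parametrize solutions by the displacement $s$ of this profile from $C/2$.

Consider pairs of sequences $u=(U_i,V_i)_{i\in\Z}$. Attach $U_i$ to the time $t=i-\frac C2+\frac14-s$ and $V_i$ to the time $t=i-\frac C2-\frac14-s$, and write $\tau=\ep t$. Let $u^s$ and $\psi=\psi^s$ be the samples at these times of $u_*(\tau)$ and of $(e^{-\tau^2},-e^{-\tau^2})$. Put
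\[
\ip uv=\ep\sum uv,\qquad\|u\|_a=\sup e^{a|\re\tau|}|u|,
\]
where the sum and supremum run over both components. Products and powers are taken entrywise. Since $U_*/V_*=e^{\tau/(b+1)}$,
\[
\nu:=\int_\R e^{-\tau^2}(U_*'-V_*')\,d\tau=2\int_\R\tau e^{-\tau^2}(U_*-V_*)\,d\tau>0 .
\]

Write \eqref{lat} as $\cA u=u^b$. The operator $\cA$ is symmetric. Its inverse is given by geometric sums, and is uniformly bounded from $\|\cdot\|_{a'}$ to $\|\cdot\|_a$ for
\begin{equation}\label{aa}
(a,a')=(0,0)\quad\text{and}\quad(a,a')=(\al,3\al/2).
\end{equation}
For $0\le\kappa\le1$, let $\chi$ equal $1-\kappa$ at the entries $V_i$ with $i<0$ and $U_i$ with $i>C$, and equal $1$ elsewhere. The action
\[
S_\kappa(u)=\tfrac12\ip u{\cA u}-\tfrac1{b+1}\ip\chi{u^{b+1}}
\]
has gradient $\cA u-\chi u^b$. For $\kappa=1$, the bounded zeros of this gradient are exactly the solutions of \eqref{lat} on $\{0,\dots,C\}$, extended to $\Z$ by zeros and geometric tails.

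In order to use Cauchy's estimates we allow complex $\ep$ and $s$, with
\[
\re\ep>0,\qquad|\im\ep|\le|\ep|^2,\qquad|\im s|\le1/|\ep| .
\]
Then $|\im\tau|\le1+2|\ep||\re\tau|$, and $u_*$ is holomorphic and $O(e^{-\al|\re\tau|})$ in a neighbourhood of this region. Below, $o(1)$ refers to the limit $\ep\to0$, $|\ep|(C/2-|\re s|)\to\infty$. It is uniform in the other parameters, and all assertions are made sufficiently close to this limit.

\begin{lemma}\label{lin}
For $(a,a')$ as in \eqref{aa} and $\|f\|_{a'}<\infty$, the system
\begin{equation}\label{lineq}
\cA v-b(u^s)^{b-1}v-\mu\psi=f,\qquad\ip\psi v=c
\end{equation}
has a unique solution with $\|v\|_a<\infty$, and $\|v\|_a+|\mu|\le K(\|f\|_{a'}+|c|)$.
\end{lemma}

\begin{proof}
We have $a+(b-1)\al>a'$. So after applying $\cA^{-1}$, the system is a compact perturbation of the identity, and it suffices to prove the estimate. If the estimate fails, there is a sequence with $\ep\to0$, $\|v\|_a+|\mu|=1$ and $\|f\|_{a'}+|c|\to0$. The equation bounds the difference quotients of $v$. A subsequence therefore converges locally uniformly, on a horizontal line in $|\im\tau|\le1$, to a bounded solution of the linearization of \eqref{ode} about $u_*$ with forcing $\mu\psi$.

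Pairing with $u_*'$, which solves the unforced equation, and shifting the contour gives $\mu\nu=0$. The Wronskian of the limit with $u_*'$ is then constant and tends to zero at infinity. So the limit is a multiple of $u_*'$, and the constraint forces it to vanish. Hence $\|(u^s)^{b-1}v\|_{a'}\to0$. Applying $\cA^{-1}$ gives $\|v\|_a\to0$, a contradiction.
\end{proof}

\begin{lemma}\label{LS}
There is $\varrho>0$ such that the system
\begin{equation}\label{LSeq}
\cA u-\chi u^b=\mu\psi,\qquad\ip\psi{u-u^s}=0
\end{equation}
has a unique solution with $\|u-u^s\|_0+|\mu|\le\varrho$. It satisfies $\|u-u^s\|_\al+|\mu|=o(1)$. The function $W_\kappa(s)=S_\kappa(u)$ is holomorphic in $(s,\ep)$ and even in $s$, and
\begin{align}
W_\kappa'(s)&=-\ep(\nu+o(1))\mu,\label{Wmu}\\
W_1(s)-W_0(s)&=\tfrac12\Lambda\big((1+o(1))e^{hs}+(1+o(1))e^{-hs}\big),\qquad\Lambda=\frac{2\ga^{2\ga}}{b+1}e^{-hC/2}.\label{bdry}
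\end{align}
\end{lemma}

\begin{proof}
The second component of $\cA u^s$ is $\int_{-1/2}^{1/2}e^{\al\ep r}V_*^b(\tau+\ep r)\,dr$, and the first is analogous. Since $b\al>3\al/2$, it follows that $\|\cA u^s-\chi(u^s)^b\|_{3\al/2}=o(1)$. Multiplication by $(1-\chi)(u^s)^{b-1}$ has norm $o(1)$ from $\|\cdot\|_a$ to $\|\cdot\|_{a'}$. The remaining terms are at least quadratic in $u-u^s$. Lemma~\ref{lin} and the contraction principle, applied for both choices in \eqref{aa}, give existence, uniqueness, the bound and analytic dependence on the parameters. Reflection sends $u^s$ to $u^{-s}$ and $\psi^s$ to $-\psi^{-s}$, so $W_\kappa$ is even.

Next, $W_\kappa'=\mu\ip\psi{\partial_su}$. Differentiating the constraint gives
\[
\ip\psi{\partial_su}=\ip\psi{\partial_su^s}-\ip{\partial_s\psi}{u-u^s}=-\ep(\nu+o(1)),
\]
which proves \eqref{Wmu}. Likewise $\ip\psi{\partial_\kappa u}=0$, so
\[
\partial_\kappa W_\kappa=\frac\ep{b+1}\Big(\sum_{i<0}V_i^{b+1}+\sum_{i>C}U_i^{b+1}\Big).
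\]
In these sums $V_i=\ga^\ga e^{\al\tau}(1+o(1))$ and $U_i=\ga^\ga e^{-\al\tau}(1+o(1))$. Sum the geometric series, using $(b+1)\al=\ga$ and $\ga\ep=h$, and integrate over $\kappa$. This gives \eqref{bdry}.
\end{proof}

\begin{lemma}\label{loc}
Let $h\downarrow0$ and $hC\to\infty$. Then the extremal solution is the solution of \eqref{LSeq} with $\kappa=1$ at a real critical point $s$ of $W_1$ with $\ep(C/2-|s|)\to\infty$. It is symmetric if $s=0$. Conversely, a bounded real critical point $s\ne0$ gives a non-symmetric cycle.
\end{lemma}

\begin{proof}
The extremal solution $u$ is bounded by Lemma~\ref{cpt}. Its supremum is bounded below, since $\|u\|_0\le K\|u\|_0^b$. Centre it where the supremum is attained. Along a subsequence it converges locally uniformly to a nonzero, nonnegative solution of \eqref{ode} on an unbounded interval, with $H\ge0$. If $H>0$, then by \eqref{twist} this solution leaves the quadrant in finite time in both directions, which is impossible. So it is a translate of $u_*$. The interval is all of $\R$, since $U$ or $V$ would vanish at an endpoint.

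By unimodality the convergence is uniform. Thus $\|u-u^s\|_0=o(1)$ for some real $s$ with $\ep(C/2-|s|)\to\infty$. The function $s\mapsto\ip{\psi^s}{u-u^s}$ has derivative $\ep(\nu+O(\|u-u^s\|_0)+o(1))$. So it vanishes after $s$ is changed by $o(1/\ep)$. Then $u$ solves \eqref{LSeq} with $\mu=0$, and $W_1'(s)=0$. If $s=0$, uniqueness in Lemma~\ref{LS} shows that $u$ is symmetric.

Conversely, at a real critical point $\mu=0$, so $u$ is a real solution of \eqref{lat}. The bound on $\|u-u^s\|_\al$ gives $V_i>0$ for $\tau\le1$ and $U_i>0$ for $\tau\ge-1$. By \eqref{lat}, the other entries with $0\le i\le C$ are then positive. If $u$ were symmetric, the strictly monotone function above would vanish at both $s$ and $-s$.
\end{proof}

\subsection{The force exerted by the lattice}

Let $\varphi_0(\xi)=\ga^\ga\xi^{\ga-1}/\Gamma(\ga)$. We shall see that the Volterra equation
\begin{equation}\label{volt}
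2\sin(\xi/2)\,\varphi(\xi)=\varphi^{*b}(\xi)\quad(0<\xi<\pi),\qquad\varphi(\xi)=\varphi_0(\xi)+O(\xi^{\ga+1/2}),
\end{equation}
has a unique solution, which is positive. Here $\varphi$ is extended by zero outside $(0,\pi)$, and $*$ denotes convolution. Put
\begin{equation}\label{Theta}
\Theta_b=\varphi^{*(b+1)}(2\pi).
\end{equation}
This number is positive because $b+1>2$.

\begin{proposition}\label{pin}
Uniformly for $|\im s|\le1$,
\[
W_0'(s)=\frac{16\pi^2\Theta_b}{b+1}\,\ep^{-2\ga}e^{-2\pi^2/\ep}\big((-1)^C\sin2\pi s+o(1)\big).
\]
\end{proposition}

\begin{proof}
Throughout, $\kappa=0$. We first fix some notation. For a sequence $Z_i$ attached to the times $t_i=i+t_0$, let
\[
\hat Z(\xi)=\frac{\ep^\ga}{2\pi}\sum_iZ_ie^{-i\xi t_i}\quad(|\xi|\le\pi),\qquad\hat Z(\xi)=0\quad(|\xi|>\pi).
\]
If $\ep^\ga Z$ consists of samples of $\int_\R g(\xi)e^{i\xi t}d\xi$, we say that $Z$ has \emph{density} $g$. In that case, for $|\xi|\le\pi$,
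\[
\hat Z(\xi)=\Pi g(\xi):=\sum_{n\in\Z}g(\xi+2\pi n)e^{2\pi int_0}.
\]
Equation \eqref{LSeq} becomes
\begin{equation}\label{four}
M\hat u=\Pi(\hat u^{*b})+\ep\mu\hat\psi,\qquad M(\hat U,\hat V)=\Big(2\sinh\tfrac{\al\ep-i\xi}2\,\hat V,\ 2\sinh\tfrac{\al\ep+i\xi}2\,\hat U\Big).
\end{equation}

Put $\eb=|\ep|$, $\rho=\re(\pi/\ep)$ and
\[
w_a(\xi)=e^{-\rho|\xi|}(\eb+|\xi|)^{a-1},\qquad\tw_a(\xi)=w_a(\xi)e^{\ell|\xi|}\qquad(a>0).
\]
Here $\ell$ is a large constant, chosen before $\ep\to0$; in Steps 1 and 2 the constants $K$ do not depend on it. Both multipliers in $M$ have modulus at least $(\eb+|\xi|)/K$ on $[-\pi,\pi]$. Splitting the integrals according to the signs of the variables gives
\begin{equation}\label{conv}
w_a*w_{a'}\le Kw_{a+a'},\qquad(w_a1_{(-\infty,0)})*w_{a'}(\xi)\le K\eb^{\,a}w_{a'}(\xi)\quad(\xi\ge0).
\end{equation}
Also, $|g|\le w_a$ on $\R$ implies $|\Pi g|\le Kw_a$ on $[-\pi,\pi]$. The same facts hold for $\tw$.

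By Euler's beta integral, $u^s$ has density $g=(g_U,g_V)$, where $g_U(\xi)=g_V(-\xi)$ and
\[
g_V(\xi)=\frac{\ga^\ga\ep^{\ga-1}}{2\pi\Gamma(\ga)}\,\Gamma(\al-i\xi/\ep)\,\Gamma(b\al+i\xi/\ep).
\]
Put $\omega=e^{i\pi/(2(b+1))}$. Stirling's formula gives
\begin{equation}\label{stir}
|g|\le Kw_\ga,\qquad e^{\pi\xi/\ep}g_V(\pm\xi)\to\omega^{\pm1}\varphi_0(\xi)\quad(\xi>0).
\end{equation}
Since $V_*^{b-1}=\ga e^{\tau/(b+1)}/(1+e^\tau)$, the components of $G=bg^{*(b-1)}$ are
\begin{equation}\label{Gb}
\frac{1+\ga}{2\sin\pi(\frac1{b+1}\pm i\xi/\ep)},\qquad\text{so}\qquad|G(\xi)|\le(1+\ga)e^{-\rho|\xi|}+Ke^{-3\rho|\xi|}.
\end{equation}

\medskip\noindent\emph{Step 1: a linear estimate.} Let $\beta=\ga+3/2$. We claim that if $|\ep\hat f|\le\tw_{\beta+1}$, then the bounded solution of \eqref{lineq} with $c=0$ satisfies $|\hat v|\le K\tw_\beta$.

Fourier inversion gives $\|f\|_0\le K\eb^{3/2}$. By Lemma~\ref{lin}, $\|v\|_0+|\mu|\le K\eb^{3/2}$. In the equation
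\[
M\hat v=\Pi(G*\hat v)+\ep\mu\hat\psi+\ep\hat f,
\]
the last two terms are then at most $K\tw_{\beta+1}$. The first is the transform of $\ep b(u^s)^{b-1}v$, so it is at most $K\eb^\beta$. Hence $N=\sup|\hat v|/\tw_\beta$ is finite. Moreover, for each fixed $B$ we have $|\hat v|\le K_B\tw_\beta$ on $|\xi|\le B\eb$.

For all real $\xi$, \eqref{Gb} gives
\begin{equation}\label{Gv}
|G*\hat v|(\xi)\le N\tw_\beta(\xi)\Big[(1+\ga)\min\Big\{\frac{\eb+|\xi|}\beta,\frac1\ell\Big\}+K\eb\Big].
\end{equation}
Here the main term comes from frequencies of $\hat v$ between $0$ and $\xi$, and all other contributions are absorbed in $K\eb$. For $|\xi|\ge\pi$ the right side is at most $KN\tw_{\beta+1}/\ell$. So the terms $n\ne0$ in $\Pi(G*\hat v)$ contribute at most $KN\tw_\beta/\ell$ to $\hat v$.

For $|\xi|\ge\eb$, the multipliers in $M$ have modulus at least $(2-o(1))|\sin(\xi/2)|$. By \eqref{Gv}, the term $n=0$ contributes at most $N\tw_\beta$ times
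\[
\frac{1+\ga}\beta+\frac KB+K\xi_0^2+o(1)\quad(B\eb\le|\xi|\le\xi_0),\qquad\quad\frac K{\ell\xi_0}\quad(\xi_0\le|\xi|\le\pi).
\]
Note that $1+\ga<\beta$. Choose $B$ large and $\xi_0$ small, and then take any sufficiently large $\ell$. We obtain $N\le\max\{K_B,\theta N+K\}$ with a fixed $\theta<1$. This proves the claim.

\medskip\noindent\emph{Step 2: the nonlinear estimate.} The difference $v=u-u^s$ solves \eqref{lineq} with $c=0$, where $f$ is the sum of $(u^s)^b-\cA u^s$ and terms of degree $j\ge2$ in $v$. By \eqref{ode}, $\ep((u^s)^b-\cA u^s)$ has density
\[
g^{*b}\cdot\Big(1-\frac{2\sinh(z/2)}z\Big),\qquad z=\al\ep\mp i\xi .
\]
This is at most $Kw_{\ga+3}\le K\ell^{-1/2}\tw_{\beta+1}$.

If $|\hat v|\le N\tw_\beta$, then by \eqref{conv} a term of degree $j\ge2$ contributes at most $KN^j\tw_{\ga+1+3j/2}$ to $\ep\hat f$. On $[-\pi,\pi]$ this is at most $KN^j\tw_{\beta+1}$. Differences of such terms are bounded in the same way. So for large $\ell$, Step 1 and the contraction principle give a solution with $N\le K\ell^{-1/2}$. It has $\|v\|_0+|\mu|=O(\eb^{3/2})$, so it is the solution of Lemma~\ref{LS}. We now fix $\ell$ and conclude that
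\begin{equation}\label{ub}
|\hat u-\Pi g|\le Kw_{\ga+3/2},\qquad|\hat u|\le Kw_\ga .
\end{equation}

\medskip\noindent\emph{Step 3: the limit.} On $(0,\pi)$ consider the four functions
\[
\phi(\xi)=\omega^{\mp1}e^{\pi\xi/\ep}\hat V(\pm\xi)\qquad\text{and}\qquad\phi(\xi)=\omega^{\pm1}e^{\pi\xi/\ep}\hat U(\pm\xi).
\]
By \eqref{stir} and \eqref{ub}, each is at most $K\xi^{\ga-1}$ in modulus, and $\limsup|\phi(\xi)-\varphi_0(\xi)|\le K\xi^{\ga+1/2}$.

Fix $\xi\in(0,\pi)$ and multiply \eqref{four} at $\pm\xi$ by $e^{\pi\xi/\ep}$. The $\psi$ term and the terms $n\ne0$ tend to zero. By \eqref{conv}, so does the part of the convolution in which some frequency has the opposite sign. Since $\omega^{b+1}=i$, each of the four functions satisfies
\[
2\sin(\xi/2)\,\phi(\xi)=\widetilde\phi^{\,*b}(\xi)+o(1),
\]
where $\widetilde\phi$ is another of them.

Take any sequence of parameters with $\ep\to0$. Let $d(\xi)$ be the $\limsup$, as $n,n'\to\infty$, of the largest difference at $\xi$ between one of the four functions at index $n$ and one at index $n'$. Then $d\le K\xi^{\ga+1/2}$. With $\bar\varphi=\varphi_0+K\xi^{\ga+1/2}$, Fatou's lemma gives
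\[
2\sin(\xi/2)\,d\le b\,\bar\varphi^{*(b-1)}*d,\qquad\text{where }\ b\,\bar\varphi^{*(b-1)}=1+\ga+O(\xi^{3/2}).
\]
On a short interval $(0,\xi_1)$, this bounds $\sup d/\xi^{\ga+1/2}$ by itself times $(1+\ga)/\beta+O(\xi_1)<1$. So $d=0$ there, and Gronwall's inequality gives $d=0$ on $(0,\pi)$.

Thus all four functions converge pointwise to a solution $\varphi$ of \eqref{volt}. The same estimate shows that this solution is unique, and hence real. It is continuous and positive near $0$. It has no first zero, because $\varphi^{*b}$ would be positive there.

\medskip\noindent\emph{Step 4: the force.} Let $D$ be the Fourier multiplier $i\xi$ on $[-\pi,\pi]$. It is antisymmetric and commutes with $\cA$, so $\ip{\cA u}{Du}=0$. Pairing \eqref{LSeq} with $Du$ gives $\mu\ip\psi{Du}=-\ip{u^b}{Du}$. By \eqref{ub}, $Du$ differs uniformly by $o(\eb)$ from the samples of $\ep u_*'$. So $\ip\psi{Du}=\ep(\nu+o(1))$, and \eqref{Wmu} yields
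\[
W_0'(s)=(1+o(1))\ip{u^b}{Du}.
\]
Now $\ep^\ga(DV)_i$ is the derivative at $t_i$ of the interpolant $\int\hat V(\xi)e^{i\xi t}d\xi$. By Poisson summation,
\[
\ep\sum_iV_i^b(DV)_i=\frac{2\pi\ep^{-2\ga}}{b+1}\sum_{n\ne0}2\pi in\,\hat V^{*(b+1)}(2\pi n)\,e^{2\pi int_0},\qquad t_0=-\tfrac C2-\tfrac14-s .
\]
The finitely many terms with $|n|\ge2$ are $O(e^{-4\pi\rho})$. Step 3, \eqref{conv} and dominated convergence give
\[
e^{2\pi^2/\ep}\,\hat V^{*(b+1)}(\pm2\pi)\to\omega^{\pm(b+1)}\Theta_b=\pm i\Theta_b .
\]
Also $e^{\pm2\pi it_0}=\mp i(-1)^Ce^{\mp2\pi is}$. The sum over $n$ is therefore
\[
e^{-2\pi^2/\ep}\big(4\pi\Theta_b(-1)^C\sin2\pi s+o(1)\big).
\]
For $U$, both $\omega$ and the offset $\frac14$ are reversed, so its contribution is the same. Adding the two proves the proposition.
\end{proof}

\subsection{The phase transition and its order}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $Q(s)=W_1'(s)/(\Lambda h^2s)$, an even holomorphic function of $s$. By Lemma~\ref{loc}, in the regime $h\downarrow0$, $hC\to\infty$, coexistence is decided by the nonzero real roots of $Q$.

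Apply Cauchy's estimate to \eqref{bdry} on discs of radius $1/(2|\ep|)$. For real parameters, and also for complex $\ep$ and bounded complex $s$, it gives
\[
(W_1-W_0)''(s)=(1+o(1))\Lambda h^2\cosh hs .
\]
Integrate this from $0$, where the first derivative vanishes. The error term in Proposition~\ref{pin} is odd in $s$, so it remains $o(1)$ after division by $s$. With $R=R(h)$ as in \eqref{defR}, we obtain
\begin{equation}\label{Q}
Q(s)=(1+o(1))\frac{\sinh hs}{hs}+R\Big((-1)^C\frac{\sin2\pi s}{2\pi s}+o(1)\Big).
\end{equation}
This holds for real parameters, and for complex $\ep$ and bounded $s$ with $|\im s|\le1/2$.

For large $C$, the function $R$ increases on $(0,\infty)$ from $0$ to $\infty$. Define $h_\pm$ by $R(h_-)=1/2$ and $R(h_+)=10$. Both are asymptotic to $2\pi/\sqrt{(b-1)C}$. We treat three ranges. In the first two, it suffices to rule out sequences of counterexamples with $C\to\infty$.

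\medskip\noindent\emph{Uniqueness for $h\le h_-$.} After passing to a subsequence, $hC$ tends to $-\infty$, is bounded, or tends to $+\infty$. The first two cases are covered by Lemma~\ref{uniq} and Proposition~\ref{near}. In the third, \eqref{Q} gives $Q\ge1/2-o(1)$. So the extremal solution has $s=0$ and is symmetric.

\medskip\noindent\emph{Coexistence for $h\ge h_+$.} Lemma~\ref{coex} covers $\la\ge121$. By Proposition~\ref{far} we may then assume that $h\to0$. Since $R\ge10$, \eqref{Q} shows that $Q(1/4)$ and $Q(3/4)$ have opposite signs. So $Q$ has a nonzero root.

\medskip\noindent\emph{The window $h_-\le h\le h_+$.} By \eqref{Q}, the relevant real roots have $|s|\le2$. Use $z=\log R$ as the parameter. Since $dz/d\ep\sim4\pi^2/\ep^2$, bounded values of $z$ with $|\im z|\le1$ correspond to admissible values of $\ep$. Hence, on compact real sets and with all derivatives in $(s,z)$,
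\[
Q(s,z)=1+(-1)^Ce^z\,\frac{\sin2\pi s}{2\pi s}+o(1).
\]

Let $C$ be odd. Then $Q(0,z)$ is strictly decreasing and has a single zero $z_{cr}=o(1)$. For $z>z_{cr}$ we have $Q(0,z)<0<Q(3/4,z)$, so there is a nonzero root. Now let $z\le z_{cr}$. On a fixed neighbourhood of $s=0$, the function $Q$ is even and strictly convex, so $Q(s,z)>Q(0,z)\ge0$ for $s\ne0$. Outside that neighbourhood $Q>0$, by the limiting formula. So there is coexistence exactly when $z>z_{cr}$.

Let $C$ be even. Then $Q>0$ for $|s|\le1/2$, and $\partial_zQ=-1+o(1)$ at every root. The set of $z$ in the window for which there is a root is therefore closed. It also contains a right neighbourhood of each of its points, because $Q$ becomes negative at the old root. So there is coexistence exactly when $z\ge z_{cr}$, for some $z_{cr}$. The limiting formula gives $e^{z_{cr}}\to R_*$.

This proves the parity law and the two limits of $R(\log\lc)$. Solving $\log R(h)=O(1)$ for $h$ gives the stated expansion.
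\end{proof}

\end{document}
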